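# Optimal Algorithms for Online Knapsack and Generalized Assignment with Items of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online knapsack with arbitrary profits admits competitive algorithms only under an additional assumption. The two standard assumptions are that profit densities differ by a factor of at most $\theta$, and that accepted items may be removed. For infinitesimal items, the optimal ratios for generalized assignment in these models are $(1-o(1))/\ln\theta$ and $1-1/e$.

We determine both ratios for items of arbitrary size. With bounded densities, the optimal randomized ratio is $(2/3-o(1))/\ln\theta$ for every set of bins, including a single knapsack. With removals and many bins of each type, it is $1-e^{-2/3}\approx 0.4866$, and a deterministic algorithm attains it up to lower-order terms. If item sizes are at most $1/k$, both results hold, and remain tight, with $(k+1)/(k+2)$ in place of $2/3$.

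## 1 Introduction

In the multiple knapsack problem, we pack items into bins of bounded capacity so as to maximize the total profit. In the *generalized assignment problem* (GAP), bins have types. An item may be admissible only for some types, and its size and profit may depend on the type. We study the online setting, where each item must be placed or rejected before the next one is revealed.

**Proportional case.** For $n$ identical bins and profits equal to sizes, Bienkowski, Pacut and Piecuch [3] achieved the competitive ratio $1/(1+\ln 2)-O(1/n)$, matching an upper bound of Cygan, Jeż and Sgall [7]. (Ratios are at most $1$, so upper bounds are impossibility results.) With arbitrary profits, no algorithm is competitive [5]. Two models are commonly used to avoid this obstacle.

**Bounded densities.** In the first model, decisions are irrevocable, but the profit-to-size ratios lie in a known interval whose endpoints differ by a factor of $\theta$. Zhou, Chakrabarty and Lukose [17] showed that the optimal ratio is $1/(1+\ln\theta)$. Sun et al. [16] extended this to heterogeneous bins, adding at most $1$ to the denominator.

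**Removable items.** In the second model, also called *free disposal*, profits are unrestricted, but an accepted item may later be discarded. Feldman et al. [8] obtained the optimal ratio $1-1/e$ for GAP.

These tight results for arbitrary profits all assume that items are divisible or infinitesimally small. This assumption removes the packing aspect of the problem. To our knowledge, the optimal ratios without it were not known.

### 1.1 Our results

Suppose that an item occupies at most a fraction $\alpha\le 1$ of a bin, and let
$$k=\lfloor 1/\alpha\rfloor,\qquad \rho=\frac{k+2}{k+1}.$$
For unrestricted sizes, $\rho=3/2$. Let $n$ be the minimum number of bins of a type. We obtain the following optimal ratios, up to lower-order terms.

| Model | Infinitesimal items (known) | Arbitrary items | Sizes at most $\alpha$ |
|---|---|---|---|
| Bounded densities, $\theta\to\infty$ | $1/\ln\theta$ | $2/(3\ln\theta)$ | $1/(\rho\ln\theta)$ |
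| Removable items, $n\to\infty$ | $1-1/e$ | $1-e^{-2/3}$ | $1-e^{-1/\rho}$ |

For bounded densities, we give a randomized algorithm for GAP with ratio $1/(\rho\ln\theta+O(\sqrt{\ln\theta}))$. It needs no assumption on the bins. For large $n$, a deterministic version achieves $1/(\rho\ln\theta+O(1))$ (Theorem 8). No randomized algorithm reaches $1/(\rho\ln\theta)$, for any number of identical bins (Theorem 10).

For removable items, we give a deterministic algorithm for GAP with ratio $1-e^{-1/\rho}-O(1/n)$ (Theorem 6). For every $n$, no randomized algorithm exceeds $1-e^{-1/\rho}$ (Theorem 11).

We do not determine the exact ratio for fixed $\theta$, so the theorem of [3], where $\theta=1$, is not a special case of ours. For removable items, we do not claim tightness when $n$ is small or when there are few types. For a single type and large $n$, Theorem 6 nevertheless improves the ratio $1/3$ known for arbitrary profits [7, 2] to $0.486$.

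### 1.2 Related work

For one bin and proportional profits, the optimal randomized ratio is $1/2$ [4]. The algorithm flips a coin between a greedy prefix and the first overflowing item, which is the usual way of handling large items at the cost of a factor of two. For proportional GAP, Ma, Simchi-Levi and Zhao [13] gave a constant-competitive algorithm and an upper bound of $0.461$. Niazadeh and Kleinberg [14] showed that fractional GAP with bounded densities has ratio $\Theta(1/\log\theta)$.

Impossibility results for removable items and identical bins appear in [7, 2]. The removable unbounded knapsack is studied in [9]. In budgeted allocation, an item may be truncated to fit, and large items push the optimal ratio strictly below $1-1/e$ [15]. For the random-order model, see [11].

### 1.3 Algorithmic challenges and ideas

The threshold rules for infinitesimal items need a resource that is additive and interchangeable. The harmonic technique [12] provides one: a bin stores items of a single size class, and an item of size $s$ is charged $1/\lfloor 1/s\rfloor$ of a bin. However, the charges of the items in one optimal bin can add up to about $1.691$.

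We therefore cut some bins into two *slots* before seeing the input, and apply the harmonic technique within slots. For unrestricted sizes, out of every nine bins we leave six whole, cut one into $2/3+1/3$, and cut two into $5/8+3/8$. Our main lemma says that the contents of *every* feasible bin fit fractionally into $3/2$ bins of this fixed mixture.

Reserving parts of bins is a familiar idea in bin packing. The closest example known to us is the $3/2$-competitive algorithm of Boyar et al. [6], which receives the number of reservations as advice. Our layout does not depend on the input.

On top of the layout, we adapt the pricing rules of [8] and [17]. When bins are few, we simulate many copies of the instance together and follow a random copy.

For the upper bounds, we hide the items of the optimal solution among many slightly larger decoys. This is a randomized, oblivious relative of the adaptive item sizing used in [1, 2]. We combine it with the rising-density instance of [17] and the triangular instance of [10].

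### 1.4 Preliminaries

There are $n_j$ bins of type $j$, and $n=\min_j n_j$. After scaling, all capacities are $1$. An arriving item $e$ reveals its admissible types and, for each such type $j$, a size $s_j(e)\in(0,\alpha]$ and a profit $v_j(e)>0$. It is rejected or placed in one admissible bin, and it is never moved.

- In the *bounded-density model*, placements are final, and $v_j(e)/s_j(e)\in[d_j,\theta d_j]$ for known $d_j>0$ and $\theta\ge2$.
- In the *removable model*, a placed item may be discarded permanently at any time.

The *gain* is the total profit in the bins at the end, and $\mathrm{OPT}$ is the optimal offline gain. An algorithm is $r$-competitive if its expected gain is at least $r\cdot\mathrm{OPT}$ on every input. Constants in $O(\cdot)$ depend only on $k$.

We write $q=k+1$, $g=1/(q+1)$, $\epsilon=g/(4q)$ and $t=1-g-\epsilon$. We will repeatedly use
$$\rho=1+1/q,\qquad 1-g=qg,\qquad 1/q=g+4\epsilon,\qquad g\ge 8\epsilon .$$

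### 1.5 Roadmap of the proof

Section 2 defines the layout and derives a bound on $\mathrm{OPT}$ from the main lemma. Sections 3 and 4 present and analyze the two algorithms. Section 5 contains the matching upper bounds. The proof of the main lemma is deferred to Section 6.

## 2 The fixed layout

We use three kinds of bins, and five slot lengths in total. Each length $\ell$ has a *supply* $z_\ell$.

| Kind of bin | Slots | Supply of each slot length |
|---|---|---|
| whole | one slot of length $1$ | $1$ |
| X-bin | main slot $1-g$, side slot $g$ | $1/(3q)$ |
| Y-bin | main slot $t$, side slot $g+\epsilon$ | $2/(3q)$ |

The supplies correspond to $1+1/q=\rho$ bins. We realize these proportions using *blocks* of $3q+3$ bins, each consisting of $3q$ whole bins, one X-bin and two Y-bins.

For a size $s\le\ell$, define its *weight* and its *fill* by
$$w_\ell(s)=\begin{cases}1/\lfloor \ell/s\rfloor&\text{if } s>\epsilon,\\ s/(\ell-\epsilon)&\text{if } s\le\epsilon,\end{cases}\qquad\qquad f_\ell(s)=s/w_\ell(s).$$
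The *class* of $s$ with respect to $\ell$ is $\lfloor\ell/s\rfloor$ in the first case and $0$ in the second. There are at most $C=1/\epsilon$ classes. The following is immediate.

**Fact 1.** *We have $w_\ell(s)\le1$ and $\ell/2<f_\ell(s)\le\ell$. If a slot holds items of one class with total weight less than $1$, then any further item of this class fits in it.*

**Lemma 2 (main lemma).** *Let $S$ be a multiset of sizes from $(0,1/k]$ with sum at most $1$. There are numbers $x_{s,\ell}\ge0$, for $s\in S$ and slot lengths $\ell\ge s$, such that*
$$\sum_\ell x_{s,\ell}=1\ \text{ for each } s,\qquad \sum_s x_{s,\ell}\,w_\ell(s)\le z_\ell\ \text{ for each }\ell .$$

A *pool* $P=(j,\ell)$ consists of all slots of length $\ell$ in bins of type $j$. An item $e$ *suits* $P$ if $j$ is admissible for it and $s_j(e)\le\ell$. We then write $v_P(e)=v_j(e)$ and $w_P(e)=w_\ell(s_j(e))$. Let $Z_P=n_jz_\ell$, so that $Z_P=\Omega(n)$. If we group the bins of each type into blocks and leave the remainder unused, then $P$ has $Z_P/\rho-O(1)$ slots.

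**Lemma 3.** *Suppose that numbers $y_e,p_P\ge0$ satisfy $v_P(e)\le y_e+p_P\,w_P(e)$ whenever $e$ suits $P$. Then $\mathrm{OPT}\le\sum_e y_e+\sum_P Z_P\,p_P$.*

*Proof.* Apply Lemma 2 to the contents $S$ of an optimal bin of type $j$. Multiplying the assumed inequalities by $x_{s,\ell}$ and summing shows that the profit of $S$ is at most $\sum_{e\in S}y_e+\sum_\ell z_\ell\,p_{(j,\ell)}$. Now sum over all bins. ∎

## 3 Gain with removable items

### 3.1 The algorithm

The algorithm Swap groups the bins of each type into blocks. We may assume that $n$ is large enough for each pool to have more than $C$ slots.

A pool $P$ keeps $C$ *open* slots, one for each class. Its other $Q$ slots are *closed*. All slots are initially empty. Let $V_1\ge\dots\ge V_Q$ be the current profits of the closed slots. With $\eta=1/Z_P$ and $A=(1+\eta)^Q$, the *price* of $P$ is the weighted average
$$p_P=\frac{\eta}{A-1}\sum_{i=1}^Q(1+\eta)^{i-1}V_i .$$
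This is the exponential averaging of [8], applied to entire slots.

When an item $e$ arrives, Swap finds a pool $P$ that $e$ suits and that maximizes $v_P(e)-p_P\,w_P(e)$.

- If there is no such pool, or the maximum is not positive, Swap rejects $e$, and we set $y_e=0$.
- Otherwise, we let $y_e$ be the maximum, and Swap puts $e$ in the open slot of its class in $P$.

If the weight in this slot becomes at least $1$, the slot is closed. The least profitable of the $Q+1$ closed slots is then emptied and becomes the open slot of this class. By Fact 1, the packing is always feasible.

### 3.2 Gain on a single pool

Fix a pool $P$, and let $\Gamma=1-1/A$.

**Lemma 4.** *Suppose that closing a slot of profit $V$ changes the price from $p$ to $p'$. Then $p'\ge p$, and the total profit of the closed slots grows by at least $\Gamma\cdot\big(Z_P(p'-p)+V-p\big)$.*

*Proof.* If $V\le V_Q$, the values $V_i$ do not change, and the claim follows from $V\le V_Q\le p$.

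Otherwise, the total profit grows by $V-V_Q$. No $V_i$ decreases, so $p'\ge p$. The coefficients in the price increase with $i$, so the sorted order minimizes the weighted sum. Using the order $V,V_1,\dots,V_{Q-1}$ instead gives
$$p'\le(1+\eta)\,p+\frac{\eta}{A-1}\,(V-A\,V_Q).$$
Hence $Z_P(p'-p)+V-p\le \frac{A}{A-1}(V-V_Q)$, as required. ∎

**Lemma 5.** *Let $p_P$ be the final price, and let $Y_P$ be the sum of $y_e$ over all items ever placed in $P$. The gain on $P$ is at least $\Gamma\cdot\big(Y_P+(Z_P-C)\,p_P\big)$.*

*Proof.* Consider a period in which a slot is opened at price $p^0$, filled, and then closed with profit $V$. Let $p$ be the price just before closing. The items of this period have total weight at least $1$, and each faced a price of at least $p^0$. Their values $y_e$ thus sum to at most
$$V-p^0=(V-p)+(p-p^0).$$

The periods of one class are disjoint in time. Therefore, the terms $p-p^0$ of all periods sum to at most $C\,p_P$. The terms $p'-p$ of Lemma 4 sum to $p_P$. Finally, each item in a slot that is open at the end contributes at least $y_e$ to the gain. Adding these contributions to the bounds of Lemma 4 proves the claim. ∎

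### 3.3 Competitive ratio of Swap

**Theorem 6.** *Swap is $(1-e^{-1/\rho}-O(1/n))$-competitive for GAP with removable items.*

*Proof.* Prices never decrease, so the values $y_e$ and the final prices satisfy the assumption of Lemma 3. In each pool, $Q=Z_P/\rho-O(1)$, and hence $\ln A=1/\rho-O(1/n)$. Moreover, $Z_P-C=(1-O(1/n))\,Z_P$. The theorem follows by summing Lemma 5 over the pools and applying Lemma 3. ∎

## 4 Gain with bounded densities

### 4.1 The algorithm

Let $\Lambda=1+\ln(2\theta)$. The algorithm Thresh simulates $N$ *worlds*. Each world has its own copy of every bin and may accept each item once. Before the input starts, Thresh picks a world uniformly at random, and it then repeats the decisions made in that world. The simulation itself is deterministic.

A pool now comprises the relevant slots from all worlds, and it keeps $M$ open slots for each class. We use two settings of the parameters.

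- **Deterministic version.** Let $N=M=1$, and group the bins of each type into blocks. Here we assume $n\ge c\Lambda^2$ for a sufficiently large constant $c=c(k)$.
- **Randomized version.** Treat each bin as a separate type, so that $n_j=1$. Let $M=\lceil\Lambda\rceil$ and $N=6(q+1)\,C M\lceil\sqrt\Lambda\rceil$. Group the $N$ copies of each bin into blocks. A pool $P$ then has exactly $NZ_P/\rho$ slots, at most one in each world.

In both versions, the $M$ open slots of a class in a pool lie in distinct worlds.

For a pool $P=(j,\ell)$, let $Q_P$ be its number of slots minus $CM$. Let $u_P$ be the total weight placed in it so far. We use the threshold function of [17], in the form
$$\psi_P(u)=\frac{d_j\ell}{2}\cdot\max\{1,\ e^{\Lambda u/Q_P-1}\}.$$
The pool *wants* an item $e$ that suits it if $v_P(e)>\psi_P(u_P)\,w_P(e)$.

When $e$ arrives, Thresh considers the pools that $e$ suits, in non-increasing order of $v_P(e)$. For each of them, it repeats the following step for as long as possible:

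> If $P$ wants $e$ and has an open slot of the class of $e$ in a world that has not yet accepted $e$, place $e$ there. If the weight in the slot becomes at least $1$, close it and open an unused slot of $P$ instead.

By Fact 1, $v_P(e)/w_P(e)\in(d_j\ell/2,\ \theta d_j\ell]$. Thus $P$ wants every suitable item while $u_P\le Q_P/\Lambda$, and it wants none once $u_P\ge Q_P$. In particular, $u_P<Q_P+1$ at all times. At most $Q_P$ slots are therefore closed, and an unused slot is available whenever one is needed.

### 4.2 Gain on all worlds

Let $G$ be the total gain of all worlds. The expected gain of Thresh is $G/N$.

**Lemma 7.** *It holds that*
$$\mathrm{OPT}\le\frac GN\cdot\left(\frac NM+\Lambda\cdot\max_P\frac{NZ_P}{Q_P}\,e^{\Lambda/Q_P}\right).$$

*Proof.* Let $y_e$ be the total profit obtained from $e$ in all worlds, divided by $M$. Then $\sum_ey_e=G/M$. For the final value of $u_P$, let $p_P=\psi_P(u_P)$ if $u_P>Q_P/\Lambda$, and let $p_P=0$ otherwise.

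We verify the assumption of Lemma 3. Consider the moment when Thresh finishes with a pool $P$ for an item $e$.

- If $P$ does not want $e$, then already $u_P>Q_P/\Lambda$. By monotonicity of $\psi_P$, we get $v_P(e)\le p_P\,w_P(e)$.
- Otherwise, the worlds of all $M$ open slots of the class of $e$ have accepted $e$. By the order of the pools, each of them obtained a profit of at least $v_P(e)$. Hence $v_P(e)\le y_e$.

It remains to relate $p_P$ to the gain $G_P$ on $P$. Placing an item of weight $w\le 1$ when $u_P=u$ yields a profit of at least $w\,\psi_P(u)\ge e^{-\Lambda/Q_P}\int_u^{u+w}\psi_P$. For $u\ge Q_P/\Lambda$, direct integration gives $\int_0^u\psi_P=(Q_P/\Lambda)\,\psi_P(u)$. Therefore
$$p_P\le(\Lambda/Q_P)\,e^{\Lambda/Q_P}\,G_P .$$
As $\sum_PG_P=G$, Lemma 3 concludes the proof. ∎

### 4.3 Competitive ratio of Thresh

**Theorem 8.** *For GAP with bounded densities, the randomized version of Thresh is $1/(\rho\ln\theta+O(\sqrt{\ln\theta}))$-competitive for every set of bins. If $n\ge c\Lambda^2$, the deterministic version is $1/(\rho\ln\theta+O(1))$-competitive.*

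*Proof.* We estimate the expression in parentheses in Lemma 7. In the deterministic version, $Q_P=Z_P/\rho-O(1)$. The expression is then $1+\rho\Lambda\,(1+O(\Lambda/n))=\rho\ln\theta+O(1)$.

In the randomized version, each pool has at least $N/(3q+3)\ge2CM\sqrt\Lambda$ slots. Hence $NZ_P/Q_P=\rho+O(1/\sqrt\Lambda)$ and $\Lambda/Q_P\le1/\sqrt\Lambda$. Since $N/M=O(\sqrt\Lambda)$, the expression is $\rho\Lambda+O(\sqrt\Lambda)$. ∎

## 5 Upper bounds

By Yao's principle, it suffices to bound the expected gain of a deterministic algorithm on a random input. Both of our distributions use the same items.

### 5.1 Decoys

Take a complete ordered $B$-ary tree of depth $K$, and number its nodes $1,2,\dots$ in post-order. For the node $u$ with number $i$, let $\delta_u=(\alpha-1/q)\,q^{-3i}$. We associate two kinds of items with $u$:

- a *heavy* item has size $1/q+\delta_u$ and base profit $1/k$;
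- a *light* item has size $1/q-k\delta_u$ and base profit $1/q$.

All sizes lie in $(g,\alpha]$, and all base densities lie in $[1,2]$. Moreover, $k$ heavy items and one light item of the same node fill a bin exactly, with base profit $\rho$.

Fix a path $\pi_0,\pi_1,\dots,\pi_K$ from the root to a leaf. Heavy items of the path nodes are *genuine*. Heavy items of the left siblings of path nodes are *decoys*.

**Lemma 9.** *A bin containing only decoys and light items of path nodes has base profit at most $1$.*

*Proof.* A bin holds at most $q$ items, which settles the case without decoys.

Suppose that the bin contains a decoy of a node $u$. In post-order, $u$ precedes all path nodes, so $\delta_{\pi_r}\le\delta_u/q^3$ for every $r$. This decoy and any $k$ further items would have total size at least $1+\delta_u-k^2\delta_u/q^3>1$. Thus the bin holds at most $k$ items, each of base profit at most $1/k$. ∎

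### 5.2 Upper bound for bounded densities

**Theorem 10.** *For every $\theta\ge2$ and every number $n\ge1$ of identical bins, the competitive ratio of any randomized algorithm is at most*
$$\frac1{\rho\,(1+\ln(\theta/2))}<\frac1{\rho\ln\theta}.$$

*Proof.* Choose the path uniformly at random, and let $\lambda=(\theta/2)^{1/(K-1)}$. In round $r=1,\dots,K$, go through the children of $\pi_{r-1}$ from left to right, up to and including $\pi_r$, and issue $kn$ heavy items of each. Then issue $n$ light items of $\pi_r$. Profits in round $r$ are the base profits multiplied by $\lambda^{r-1}$, so all densities lie in $[1,\theta]$.

The input ends after round $R\le K$. Here $R$ is independent of the path, and $\Pr[R\ge r]=\lambda^{1-r}$. Using only the last round, we get
$$\mathbf E[\mathrm{OPT}]\ge\rho n\,\mathbf E[\lambda^{R-1}]=\rho n\,\big(1+(K-1)(1-1/\lambda)\big).$$

Now fix a deterministic algorithm. The factors $\lambda^{r-1}$ and $\Pr[R\ge r]$ cancel. Its expected gain therefore equals the expected base profit it collects when all $K$ rounds are presented. By Lemma 9, the non-genuine items contribute at most $n$.

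To bound the genuine items of round $r$, fix the preceding rounds. Let $h_i$ be the number of heavy items of the $i$-th child that the algorithm accepts if they are issued. This number does not depend on whether $\pi_r$ is that child or a later one. Considering the case where $\pi_r$ is the last child shows that $\sum_ih_i\le kn$. Hence the genuine items accepted in round $r$ have expected base profit $\sum_ih_i/(kB)\le n/B$.

The expected gain is thus at most $n(1+K/B)$. Let $B\to\infty$ and then $K\to\infty$. Since $(K-1)(1-1/\lambda)\to\ln(\theta/2)$, the theorem follows. ∎

The same bound holds for any set of bins in GAP, since the items can be made admissible for one type only.

### 5.3 Upper bound for removable items

**Theorem 11.** *For every $n\ge1$, no randomized algorithm for GAP with removable items and $n$ bins of each type has competitive ratio greater than $1-e^{-1/\rho}$. This holds even if each item has the same size and profit in all its admissible types.*

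*Proof.* There are $KB^K$ types. A uniformly random bijection gives each type a hidden *label*, consisting of a leaf and a *deadline* from $\{1,\dots,K\}$. All items have their base profits.

In round $r=1,\dots,K$, only types with deadline at least $r$ are admissible. For each node of depth $r-1$, with children $u_1,\dots,u_B$, we issue the following items.

1. For $i=1,\dots,B$, we issue $knB^{K-r}$ heavy items of $u_i$. They are admissible for the types whose leaf lies in the subtree of one of $u_i,\dots,u_B$.
2. For $i=1,\dots,B$, we issue $nB^{K-r}$ light items of $u_i$. They are admissible for the types whose leaf lies in the subtree of $u_i$.

Each round has total profit $\rho nB^K$. Exactly $B^{K-r}$ types have deadline $r$ and a leaf in the subtree of $u_i$, and their bins can hold all items of $u_i$. Hence $\mathrm{OPT}=\rho nKB^K$.

Fix a deterministic algorithm and an item of round $r$. Every earlier item admits either all or none of the labels admitted by this item. So, conditioned on the input up to and including this item, the label of the type receiving it is uniform among these labels. This has two consequences.

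- The deadline of that type is uniform in $\{r,\dots,K\}$.
- A heavy item of $u_i$ is genuine, with respect to the path to that type's leaf, with probability $1/(B-i+1)$.

Fix $D<K$. For the types with deadline at most $D$, we count all profit ever assigned to them. For the other types, we bound the non-genuine items by Lemma 9 and count all genuine items ever assigned. With $H_B=\sum_{i=1}^B1/i$, the expected gain is at most
$$\rho nB^K\sum_{r=1}^{D}\left(1-\frac{K-D}{K-r+1}\right)+nB^K(K-D)+nKB^{K-1}H_B .$$
Divide by $\mathrm{OPT}$, and let $B,K\to\infty$ with $(K-D)/K\to y=e^{-1/\rho}$. The quotient tends to $1-y+y\ln y+y/\rho=1-e^{-1/\rho}$. ∎

## 6 Proof of Lemma 2

We call a size *large* if it lies in $(1/q,1/k]$, *medium* if it lies in $(g,1/q]$, and *small* if it is at most $g$. In a whole bin, a large item has weight $1/k$ and a medium item has weight $1/q$. A small item $x$ fits in every slot, and we write $\bar x=\max\{x,\epsilon\}$.

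**Lemma 12.** *The following hold for every small $x$ and all slot lengths $\ell,\ell'$.*

1. *$f_\ell(x)\ge\max\{\ell-\bar x,\ \bar x\}$. In particular, $f_1(x)\ge1-g$ and $f_\ell(x)+f_{\ell'}(x)\ge\ell$.*
2. *If $\bar x\le\ell/3$, then $f_\ell(x)\ge3\ell/4$.*
3. *$\frac13\big(f_{1-g}(x)+f_g(x)\big)+\frac23\big(f_t(x)+f_{g+\epsilon}(x)\big)\ge1-g$.*

*Proof.* The first two properties follow from the definition of fill. If $\bar x\le g/2$, both sums in Property 3 are at least $1-2\bar x\ge1-g$.

Assume now that $x>g/2\ge4\epsilon$, and let $r=1-g-f_{1-g}(x)<x$. The first sum is at least $1-g-r+x$. If $r\ge\epsilon$, then $f_t(x)=f_{1-g}(x)$, and the second sum has the same lower bound. If $r<\epsilon$, then $f_t(x)\ge f_{1-g}(x)-x$, and the second sum is at least $1-g-r$. The average is then at least $1-g-r+x/3\ge1-g$. ∎

*Proof of Lemma 2.* We first assign the non-small items of $S$. Let $r_\ell$ be the supplies that remain, and let $\sigma$ be the total size of the small items. It suffices to show that the *room* $\sum_\ell r_\ell f_\ell(x)$ is at least $\sigma$ for each small $x\in S$. Indeed, give $x$ a share $x/\sigma$ of each remaining supply. This share accommodates a fraction $\frac1\sigma\sum_\ell r_\ell f_\ell(x)\ge1$ of $x$. Below, we bound the room using Fact 1 and Lemma 12.

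Suppose that $S$ has $a$ large and $b$ medium items. Their weight in whole bins is $W=a/k+b/q$. Let $L$ be the smallest large item, with $L=\infty$ if there is none. We distinguish three *grades*. For each, we define a number $\tau$ and a *standard step*.

| Grade | Condition | $\tau$ | Standard step |
|---|---|---|---|
| I | $kL\le t$ | $k/q$ | use all main slots for $L$ |
| II | $t<kL\le1-g$ | $t$ | use the main slots of X-bins for $L$ |
| III | $kL>1-g$ | $1-g$ | do nothing |

The item $L$ has weight $1/k$ in the slots used. So the standard step places at most a fraction $k/q$ of $L$. It lowers the demand for whole bins by $1/q$, $1/(3q)$ or $0$, respectively. In every grade, $\tau\le1-g$, large items exceed $\tau/k$, and medium items exceed $\tau/q$. Whatever part of a non-small item we do not assign explicitly goes to whole bins.

**Case $W\le1$.** Perform the standard step. We have $\sigma\le1-\tau W=\tau(1-W)+(1-\tau)$. A supply $1-W$ of whole bins provides room at least $\tau(1-W)$. The other remaining slots provide room at least $1-\tau$, as follows.

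- In grade I, they are a supply $1/q$ of whole bins and all side slots. Pairing them gives room at least $1/q=1-\tau$.
- In grade II, they are a supply $1/(3q)$ of whole bins, the side slots of X-bins, and all Y-bins. They give room at least $(1+2t)/(3q)$. This is at least $1-t$, because for $q\ge2$,
$$(3q+2)(1-t)=\frac{12q^2+11q+2}{4q^2+4q}\le3 .$$
- In grade III, they are all X-bins and Y-bins. By Property 3, they give room at least $(1-g)/q=g=1-\tau$.

**Case $W>1$.** Feasibility of $S$ gives $a\le k$ and $a+b\le q$. Hence $W>1$ implies $a\ge1$ and $a+b=q$. Let $\beta=(b-1)/k=1-a/k$, and let $m$ be the smallest medium item. Then
$$W=1+\frac{1-\beta}q,\qquad 0\le\sigma<1-(1-\beta)\,\tau-(1+\beta k)\,m. \tag{1}$$
In grade I, the last bound reads $\sigma<b\,(1/q-m)$.

The item $m$ has weight $1/k$ in every main slot. We call it *short* if $m\le g+\epsilon$, and *long* otherwise. A short $m$ has weight $1$ in the side slot of a Y-bin. We also note that a supply $\beta/q$ of whole bins provides room at least $\beta g=4\epsilon(b-1)q/k$. There are five subcases.

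**(a) Grade I, $m$ long.** By (1), $\sigma<3b\epsilon$. After the standard step, a supply $\beta/q$ of whole bins and all side slots remain.

If $b\ge2$, the room is at least $4(b-1)\epsilon+g/(2q)=(4b-2)\epsilon\ge3b\epsilon$. If $b=1$, then $\bar x\le3\epsilon\le(g+\epsilon)/3$, and the side slots provide room at least
$$\frac{g-3\epsilon}{3q}+\frac2{3q}\cdot\frac34(g+\epsilon)=\Big(\frac{10}3-\frac1{2q}\Big)\epsilon\ge3\epsilon .$$

**(b) Grade I, $m$ short.** By (1), both $\sigma$ and $\bar x$ are at most $4b\epsilon$. Perform the standard step, and use the side slots of Y-bins for a fraction $2/(3q)$ of $m$. A supply $\beta/q+2/(3q^2)$ of whole bins and the side slots of X-bins remain. The room is at least
$$\beta g+\frac{2(1-4b\epsilon)}{3q^2}+\frac{g-4b\epsilon}{3q}=4\epsilon\Big(b+\frac{b-1}k+\frac{2-b}{3q}-\frac{2b}{3q^2}\Big).$$
As $q\ge2$, this is at least $4\epsilon\big(b+\frac{b-1}k-\frac{2(b-1)}{3q}\big)\ge4b\epsilon$.

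**(c) Grade II, $m$ short.** By (1) and $m>g$, both $\sigma$ and $\bar x$ are at most $\beta g+(1-\beta)\epsilon$. Perform the standard step, and use both slots of all Y-bins for a fraction $2/3$ of $m$. A supply $\beta/q$ of whole bins and the side slots of X-bins remain. The room is at least
$$\beta g+\frac{g-\bar x}{3q}\ge\beta g+\frac{(1-\beta)(g-\epsilon)}{3q}\ge\beta g+(1-\beta)\epsilon .$$

In the last two subcases, we skip the standard step. Instead, we put a fraction $1-\beta$ of $m$ in X-bins and Y-bins. By (1), the rest of the non-small items then uses exactly the supply of whole bins.

**(d) Grade II or III, $m$ long.** Here $\tau\ge t$ and $m>1-t$, so (1) gives $\sigma<\beta\,(1-q(1-t))=\frac34\beta g$. Thus $\beta>0$, which implies $\beta\ge1/k$ and $\bar x\le\beta g$.

For $m$, we use a supply $\mu=(1-\beta)/k$ of main slots, one third of it from X-bins and two thirds from Y-bins. This is possible because $\mu\le(k-1)/k^2\le\min\{1/q,\,1/4\}$. We apply Property 3 to the untouched X-bins and Y-bins, and Property 1 to the other side slots. The room is at least
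$$(1/q-\mu)(1-g)+\mu\,(g-\bar x)=\beta g-\mu\bar x\ge\tfrac34\beta g .$$

**(e) Grade III, $m$ short.** By (1), $\sigma<\beta g$. Again $\beta\ge1/k$ and $\bar x\le\beta g$.

If $\beta\ge1/3$, we use a supply $(1-\beta)/q$ of entire Y-bins for $m$. The untouched X-bins and Y-bins have total supply $\beta/q$, and X-bins form at least one third of it. By Properties 1 and 3, the room is at least $(\beta/q)(1-g)=\beta g$.

If $\beta<1/3$, we use all Y-bins, together with a supply $\mu=(1/3-\beta)/k\le1/(3q)$ of main slots of X-bins. The remaining slots have total supply at most $2/(3q)$ and total length
$$\frac1{3q}-\mu\,(1-g)=\beta g+\frac{\beta g}k-\frac g{3qk}.$$
By Property 1 and $1/k\le\beta$, the room is at least
$$\beta g+\beta g\,\Big(\frac1k-\frac1{3q}-\frac2{3q}\Big)\ge\beta g .$$
This covers all cases. ∎

## References

1. J. Balogh, J. Békési, G. Dósa, L. Epstein, A. Levin. Lower bounds for several online variants of bin packing. arXiv:1708.03228, 2017.
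2. J. Balogh, G. Dósa, L. Epstein, Ł. Jeż. Lower bounds on the performance of online algorithms for relaxed packing problems. arXiv:2201.05999, 2022.
3. M. Bienkowski, M. Pacut, K. Piecuch. An optimal algorithm for online multiple knapsack. *ICALP*, 2020.
4. H.-J. Böckenhauer, D. Komm, R. Královič, P. Rossmanith. The online knapsack problem: Advice and randomization. *Theoretical Computer Science* 527, 2014.
5. J. Boyar, L. M. Favrholdt, K. S. Larsen, M. N. Nielsen. The competitive ratio for on-line dual bin packing with restricted input sequences. *Nordic Journal of Computing* 8(4), 2001.
6. J. Boyar, S. Kamali, K. S. Larsen, A. López-Ortiz. Online bin packing with advice. arXiv:1212.4016, 2012.
7. M. Cygan, Ł. Jeż, J. Sgall. Online knapsack revisited. *Theory of Computing Systems* 58(1), 2016.
8. J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan, M. Pál. Online ad assignment with free disposal. *WINE*, 2009.
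9. M. Gehnen, M. Stocker. Stealing from the dragon's hoard: Online unbounded knapsack with removal. *STACS*, 2026.
10. R. M. Karp, U. V. Vazirani, V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.
11. M. Klimm, M. Knaack. Generalized assignment and knapsack problems in the random-order model. arXiv:2504.01486, 2025.
12. C. C. Lee, D. T. Lee. A simple on-line bin-packing algorithm. *Journal of the ACM* 32(3), 1985.
13. W. Ma, D. Simchi-Levi, J. Zhao. The competitive ratio of threshold policies for online unit-density knapsack problems. arXiv:1907.08735, 2019.
14. R. Niazadeh, R. D. Kleinberg. A unified approach to online allocation algorithms via randomized dual fitting. arXiv:1308.5444, 2013.
15. D. Panigrahi, I. Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.
16. B. Sun, A. Zeynali, T. Li, M. Hajiesmaili, A. Wierman, D. H. K. Tsang. Competitive algorithms for the online multiple knapsack problem with application to electric vehicle charging. arXiv:2010.00412, 2020.
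17. Y. Zhou, D. Chakrabarty, R. Lukose. Budget constrained bidding in keyword auctions and online knapsack problems. *WINE*, 2008.
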